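# Instance-optimal quadratic optimization with an unknown covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well one can maximize $\langle x,z\rangle-\frac12x^\top\Sigma x$ from $n$ Gaussian observations with unknown covariance $\Sigma$. The benchmark is the best of all rotation-equivariant rules, chosen with knowledge of $\Sigma$. For every $\Sigma$, its efficiency is sandwiched between Fisher informations whose sample sizes differ by three. We then give an explicit data-driven rule. For every $\Sigma$, its expected realized objective is at least its expected predicted objective. With three extra observations it matches the benchmark up to $O(n^{-1/4}+q/n)$ when $\Sigma$ has $q$ arbitrary spikes above a well-conditioned bulk, uniformly in the dimension $p$. For $p\le n$, the benchmark can be matched uniformly if and only if there are $o(n)$ spikes and the bulk has condition number $e^{o(\sqrt n)}$. The results apply to minimum variance portfolios and to linear regression with unknown design covariance.

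## 1. The problem and previous results

Let $\Sigma$ be an unknown positive definite $p\times p$ matrix, $p\ge2$, and let $z$ be a known unit vector. We wish to maximize
$$Q(x)=\langle x,z\rangle-\tfrac12x^\top\Sigma x .$$
The maximum is $1/(2\sigma^2)$, where $\sigma^2=1/(z^\top\Sigma^{-1}z)$ is the minimum of $w^\top\Sigma w$ subject to $\langle w,z\rangle=1$.

We observe an $n\times p$ matrix $R$ with independent rows $r_a\sim N(0,\Sigma)$. A *rule* is a measurable map $R\mapsto x(R)\in\mathbb R^p$. Its *efficiency* is
$$\operatorname{eff}(x)=\frac{\mathbb E\,Q(x(R))}{\max Q}=\sigma^2\,\mathbb E\big[2\langle x,z\rangle-x^\top\Sigma x\big]\in[-\infty,1].$$

Gurdogan and Shkolnik [GS] studied factor models with $n$ fixed and $p\to\infty$. They showed that plugging in the principal component estimate of $\Sigma$ typically drives the realized objective to $-\infty$. They asked which features of $\Sigma$ must be estimated to avoid this. Behind that question lies a more basic one: *what is the best that can be done, and which rule does it?*

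Call a rule *equivariant* if $x(RO^\top)=Ox(R)$ for every orthogonal $O$ with $Oz=z$. Such a rule favours no direction other than $z$. Define
$$e_n^*=e_n^*(\Sigma)=\sup\{\operatorname{eff}(x): x\text{ is equivariant and uses }n\text{ observations}\}.$$
The supremum is taken separately for each $\Sigma$. The class includes eigenvalue shrinkage, the eigenvector correction of [GS], ridge and principal component methods, and all their nonlinear variants, with any tuning.

The benchmark also constrains rules that are not equivariant. Averaging $O^\top x(RO^\top)$ over $O$ and using the concavity of $Q$ shows that every rule has worst-case efficiency at most $e_n^*(\Sigma)$ over the matrices $O\Sigma O^\top$ with $Oz=z$.

The best previous results known to us are the following.

* **Factor models.** Extending the one-factor result of [GPS], [GS] correct the sample eigenvectors when there is a known, fixed number of spikes of order $p$. The ratio of realized to predicted objective is then $o(p)$. Whether it is bounded is left open, and optimality is not addressed. Seong, Hong and Jung [SHJ] treat finitely many bounded spikes with $p\asymp n$. They attain the best eigenvector estimate within a given finite-dimensional span.
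* **Eigenvalue shrinkage.** Nonlinear shrinkage [LP, LW] is asymptotically optimal among estimators that keep the sample eigenvectors, when $z$ is randomly oriented. It can be far from optimal for a particular $z$ [BC].
* **Regression.** The problem is equivalent to random-design linear regression (Corollary 4). For isotropic designs, ridge regression is asymptotically minimax over spheres [D]. For other designs, optimality is known within the class of *spectral filters* $h(X^\top X)X^\top y$. Lecoiu, Mukherjee and Sur [LMS] find the best filter in spiked models. The papers [SKD, Ch] compute the risk of general filters. Lu, Goodhill and Hu [LGH] attain the risk of the best analytic filter from data when $p\asymp n$.

These results do not determine $e_n^*$ for general $\Sigma$, nor say whether it can be attained. We address both questions. Competing with the best symmetric rule for each instance is the viewpoint of [OS] for discrete distributions. A related oracle for covariance estimation appears in [YXWB].

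## 2. Results

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the operator norm and $\mathrm{Id}$ for an identity matrix.

Put $d=p-1$ and
$$y=Rz,\qquad X=R(\mathrm{Id}-zz^\top),\qquad G=XX^\top .$$
Regard $X$ as an $n\times d$ matrix with rows in $z^\perp$. Its rows have a covariance $\Omega$, with eigenvalues $\omega_1\ge\dots\ge\omega_d>0$. Set $\beta=z-\sigma^2\Sigma^{-1}z\in z^\perp$. Then
$$y=X\beta+\varepsilon,\qquad \varepsilon=\sigma^2R\Sigma^{-1}z\sim N(0,\sigma^2\,\mathrm{Id}),\tag{1}$$
and $\varepsilon$ is independent of $X$, because $\operatorname{Cov}(r_a,\varepsilon_a)=\sigma^2z$.

### The rule

Let $\lambda_1\ge\dots\ge\lambda_n$ and $u_1,\dots,u_n$ be the eigenvalues and orthonormal eigenvectors of $G$. Almost surely the first $m=\min(n,d)$ eigenvalues are positive and distinct, and the rest are zero.

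Fix an integer $k$ with $3\le k\le n/2$. The *blocks* are the $\lfloor m/k\rfloor$ sets $\{1,\dots,k\},\{k+1,\dots,2k\},\dots$, together with the *null block* $\{m+1,\dots,n\}$ if $n-m\ge k$. For each index $i$ and block $I$, put
$$y_i=u_i^\top y,\qquad t_i=y_iX^\top u_i\in z^\perp,\qquad Y_I=\sum_{i\in I}y_i^2 .$$
Define
$$x^\circ(R)=\frac1n\sum_I\frac{|I|-2}{Y_I}\bigg[(|I|-2)\,z+\sum_{i\in I,\;j\notin I}\frac{t_i+(1-2y_i^2/Y_I)\,t_j}{\lambda_i-\lambda_j}\bigg].\tag{2}$$
Our rule takes a data matrix $R^+$ with $n+2$ rows and averages (2) over rotations of the sample:
$$\hat x(R^+)=\int_{O(n+2)}x^\circ\big(\text{first }n\text{ rows of }UR^+\big)\,dU .\tag{3}$$
Here $dU$ is Haar probability measure. Equivalently, $\hat x$ is the Rao–Blackwellization of $x^\circ$ given the sample covariance of $R^+$.

Its performance is governed by
$$H_n=\frac{\sigma^2}{n}\,\mathbb E\sum_I\frac{(|I|-2)^2}{Y_I}.$$
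Roughly, $H_n$ is $\sigma^2$ divided by the harmonic mean of the local averages of $y_i^2$ along the sample spectrum.

We use the following condition.

**Condition $A(q,\kappa)$.** Apart from the $q$ largest, all eigenvalues of $\Omega$ lie in $[\omega_d,\kappa\omega_d]$, where $\kappa\ge1$.

By interlacing, it holds whenever the corresponding statement holds for $\Sigma$. It places no restriction on the sizes of the spikes or on $\beta$ and $\sigma$. Put
$$L=\sqrt{\phi}\,\log\big(1+\kappa/\sqrt\phi\big),\qquad \phi=1+p/n .$$
Since $t\log(1+\kappa/t)$ increases in $t$, we have $\log(1+\kappa)\le L\le\kappa$ for every $p$.

**Theorem 1.**

(a) For every $\Sigma$,
$$\sigma^2\,\mathbb E[\hat x^\top\Sigma\hat x]\le\sigma^2\,\mathbb E\langle\hat x,z\rangle=H_n .$$
In particular, $\operatorname{eff}(\hat x)\ge H_n>0$.

(b) Under $A(q,\kappa)$,
$$e^*_{n-1}-\Delta\;\le\;H_n\;\le\;\operatorname{eff}(\hat x)\;\le\;e^*_{n+2},\qquad \Delta=C\Big(\frac1k+\frac{kL}{\sqrt n}+\frac qn\Big).$$

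A plug-in model whose maximizer is $x$ predicts the objective value $\frac12\langle x,z\rangle$. Part (a) therefore says that, on average, $\hat x$ delivers at least what it predicts. No assumption on $\Sigma$ is needed for this.

In (b), the choice $k=\lceil n^{1/4}\rceil$, for $n\ge17$, requires no knowledge of $\Sigma$, $q$ or $\kappa$. It gives $\Delta\le C(Ln^{-1/4}+q/n)$. The shift in sample size is mild: $e_n^*$ is nondecreasing and lies in $[0,1]$, so $e^*_{n+2}-e^*_{n-1}>\eta$ for at most $3/\eta$ values of $n$.

Theorem 1 rests on an exact comparison with a denoising problem. Let
$$s=\mathbb E[\varepsilon\mid G,y],\qquad J_n=\frac{\mathbb E|s|^2}{n\sigma^2}\in[0,1].$$
By Tweedie's formula, $nJ_n/\sigma^2$ is the Fisher information of $y$ given $G$.

**Theorem 2.** For every $\Sigma$ and every $n\ge1$, we have $e^*_{n-1}\le J_n\le e^*_{n+2}$.

The next theorem shows that the spectral condition is needed.

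**Theorem 3.** There are $\gamma_0,c_0>0$ with the following property. Let $0<\gamma\le\gamma_0$, let $n$ be sufficiently large, and let $p=\lfloor\gamma n\rfloor+1$. For every rule $x$ using $n+5$ observations, equivariant or not, there is a $\Sigma$ with
$$\log\operatorname{cond}(\Sigma)\le\gamma\sqrt n+3\qquad\text{and}\qquad\operatorname{eff}(x)\le e^*_{n+2}(\Sigma)-c_0\gamma .$$

Every $\Sigma$ of this dimension satisfies $A(\lfloor\gamma n\rfloor,1)$. Theorems 1 and 3 thus give a sharp threshold:

> Uniformly over $p\le n$ and over $\Sigma$ satisfying $A(q_n,\kappa_n)$, a rule with three extra observations can attain $e_n^*-o(1)$ if and only if $q_n=o(n)$ and $\log\kappa_n=o(\sqrt n)$.

For sufficiency, let $k\to\infty$ slowly enough that $kL/\sqrt n\to0$.

**Corollary 4 (portfolios and regression).** Assume $A(q,\kappa)$ and put $\hat w=\hat x/\langle\hat x,z\rangle$. Let $5\le l<n$. Every equivariant rule $w$ that uses $n-1-l$ observations and satisfies $\langle w,z\rangle=1$ obeys
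$$\mathbb E\frac{\sigma^2}{\hat w^\top\Sigma\hat w}\ \ge\ \mathbb E\frac{\sigma^2}{w^\top\Sigma w}-\Delta-\frac2{l-2}.$$

For $z\propto(1,\dots,1)$ this concerns fully invested minimum variance portfolios. Also, every nondegenerate centred Gaussian regression model has the form (1). Writing $w=z-b$, the quantity $w^\top\Sigma w$ is the prediction risk of the coefficient vector $b$. So $z-\hat w$ competes with all rotation-equivariant estimators of $\beta$, at every signal-to-noise ratio.

**Corollary 5 (the model of [GS]).** Let $\Sigma=BB^\top+\Gamma$ with $B\in\mathbb R^{p\times q}$, and let $z_B$ be the projection of $z$ on the column space of $B$. Suppose that, for some $\alpha\in(0,1)$,
$$\alpha\,\mathrm{Id}\preceq\Gamma\preceq\alpha^{-1}\mathrm{Id},\qquad B^\top B\succeq\alpha p\,\mathrm{Id},\qquad|z-z_B|^2\ge\alpha .$$
Let $w_0=(z-z_B)/|z-z_B|^2$ be the factor-neutral portfolio built from the true $B$. For $k=\lceil n^{1/4}\rceil$ and all $p>n\ge17$,
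$$\operatorname{eff}(\hat x)\ge\frac{\sigma^2}{w_0^\top\Sigma w_0}-C_{\alpha,q}\,n^{-1/4}.$$
The first term is at least $\alpha^3$. It is $1-O_\alpha(1/p)$ if $\Gamma$ is a multiple of the identity.

Thus a fixed number of observations secures a fixed positive fraction of the true optimum, however large $p$ is.

### Standard tools

For a standard Gaussian vector $g$ and a vector field $h$ in the Gaussian Sobolev space $W^{1,2}$,
$$\mathbb E\big(\langle g,h(g)\rangle-\operatorname{div}h(g)\big)^2\le\mathbb E|h|^2+\mathbb E\|\nabla h\|_F^2 .\tag{4}$$
See [St, BZ].

Let $Z$ be an $a\times b$ standard Gaussian matrix. Let $\mu_+$ and $\mu_-$ be the largest and smallest nonzero eigenvalues of $ZZ^\top$.

* **(G1)** If $0\preceq M\preceq\mathrm{Id}$, then $\|ZMZ^\top-(\operatorname{tr}M)\mathrm{Id}\|$ has $L^4$ norm at most $C(\sqrt{ab}+a)$. This is Bernstein's inequality on a $\frac14$-net of the sphere, as in [V, §4.6].
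* **(G2)** If $b\ge2a+10$, then $\|1/\mu_-\|_{L^4}\le C/b$. This follows by integrating the tail bound in [HMT, Prop. 10.4].
* **(G3)** $\mathbb E\log(\mu_+/\mu_-)\le2\log\max(a,b)+5$ [CD].

The quantities $e_n^*$, $J_n$, $H_n$ and $\operatorname{eff}(\hat x)$ are unchanged when $\Sigma$ is rescaled. **In Sections 3–6 we take $\sigma=1$.**

## 3. Quadratic optimization is equivalent to denoising

The first lemma says that integrating out two rows of a rotation-invariant function gains a derivative.

**Lemma 6.** Let $Z$ be an $(n+2)\times p$ standard Gaussian matrix. Let $h\in L^2$ satisfy $h(UZ)=h(Z)$ for all $U\in O(n+2)$. Let $h_0$ be the conditional expectation of $h$ given the first $n$ rows. Then
$$n\,\mathbb Eh_0^2+\mathbb E|\nabla h_0|^2\le n\,\mathbb Eh^2 .$$

*Proof.* The Hermite decomposition commutes with rotations and with the conditional expectation. So we may assume that $h$ lies in the chaos of some order $\ell$. Then $\mathbb E|\nabla h_0|^2=\ell\,\mathbb Eh_0^2$, and we must show
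$$\mathbb Eh_0^2\le\frac n{n+\ell}\,\mathbb Eh^2 .\tag{5}$$

The function $h$ corresponds to a symmetric tensor $T=(T_{a_1j_1,\dots,a_\ell j_\ell})$ with $\mathbb Eh^2=\ell!\,|T|^2$. Passing to $h_0$ deletes the entries in which some row index $a_i$ exceeds $n$. Fix the column indices. The resulting slice is an $O(n+2)$-invariant tensor in $(\mathbb R^{n+2})^{\otimes\ell}$. It suffices to prove the norm inequality for each slice.

For odd $\ell$ the slice is zero. For $\ell=2j$, the first fundamental theorem of invariant theory writes it as $\sum_\pi c_\pi\delta_\pi$. Here $\pi$ runs over the pairings of $\{1,\dots,2j\}$ and $\delta_\pi$ is the corresponding product of Kronecker deltas. Let $\mathsf G_N$ be the Gram matrix of the $\delta_\pi$ in $(\mathbb R^N)^{\otimes2j}$. The squared norms before and after deletion are the quadratic forms of $\mathsf G_{n+2}$ and $\mathsf G_n$ at the same vector $(c_\pi)$.

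The matrices $\mathsf G_N$ have a common orthogonal eigenspace decomposition, indexed by the partitions $\mu$ of $j$. The eigenvalues are
$$g_\mu(N)=\prod_{(a,b)\in\mu}(N+2b-a-1),$$
where $(a,b)$ is the cell in row $a$ and column $b$ [CM, ZJ].

If $\mu$ has more than $n$ rows, then $g_\mu(n)=0\le g_\mu(n+2)$. Otherwise all factors are positive. List the cells row by row. The $i$th cell has $2b-a-1\le2i-2$, so
$$\frac{g_\mu(n)}{g_\mu(n+2)}\le\prod_{i=1}^j\frac{n+2i-2}{n+2i}=\frac n{n+2j}.$$
This proves (5). ∎

For $F:\mathbb R^{n\times p}\to\mathbb R^n$, define $\operatorname{div}F\in\mathbb R^p$ by $(\operatorname{div}F)_j=\sum_a\partial F_a/\partial R_{aj}$. Define a rule on $n+2$ observations by
$$x_F(R^+)=\frac1n\int_{O(n+2)}(\operatorname{div}F)\big(\text{first }n\text{ rows of }UR^+\big)\,dU .$$

**Proposition 7.** Suppose $F$ is a function of $(G,y)$, lies in $W^{1,1}_{\rm loc}(\mathbb R^{n\times p})$, and has $\mathbb E|F|^2<\infty$. Then $x_F$ is equivariant, and
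$$\mathbb E\langle x_F,z\rangle=\tfrac1n\mathbb E\langle F,\varepsilon\rangle,\qquad\mathbb E[x_F^\top\Sigma x_F]\le\tfrac1n\mathbb E|F|^2 .$$
Consequently
$$\operatorname{eff}(x_F)\ge\tfrac1n\mathbb E\big[2\langle F,\varepsilon\rangle-|F|^2\big]=J_n-\tfrac1n\mathbb E|F-s|^2 .\tag{6}$$

*Proof.* By Fubini's theorem, $x_F$ is defined almost everywhere and is locally integrable. Set it to zero where it is undefined. Equivariance follows from the chain rule, because $F(RO^\top)=F(R)$ when $Oz=z$.

Write $R^+=Z\Sigma^{1/2}$ and let $Z_a$ be the rows of $Z$. The divergence of $F$ in the variables $Z$ is $\Sigma^{1/2}\operatorname{div}F$. Let $h(Z)\in\mathbb R^p$ be smooth, compactly supported and $O(n+2)$-invariant, and define $h_0$ as in Lemma 6. Invariance and integration by parts give
$$\mathbb E\langle\Sigma^{1/2}x_F,h\rangle=\frac1n\mathbb E\langle\Sigma^{1/2}\operatorname{div}F,h_0\rangle=\frac1n\mathbb E\sum_{a\le n}F_a\big(\langle Z_a,h_0\rangle-\operatorname{div}_{Z_a}h_0\big).\tag{7}$$
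Apply (4) in each row, and then Lemma 6 to each coordinate of $h$:
$$\sum_{a\le n}\mathbb E\big(\langle Z_a,h_0\rangle-\operatorname{div}_{Z_a}h_0\big)^2\le n\,\mathbb E|h_0|^2+\mathbb E\|\nabla h_0\|_F^2\le n\,\mathbb E|h|^2 .$$
So (7) is at most $(\mathbb E|F|^2/n)^{1/2}\|h\|_{L^2}$ in absolute value.

The same bound holds for test functions that are not invariant. Indeed, averaging $h$ over $O(n+2)$ preserves the left side of (7) and does not increase $\|h\|_{L^2}$. By duality, $\mathbb E|\Sigma^{1/2}x_F|^2\le\mathbb E|F|^2/n$.

Both ends of (7) are now continuous in $h\in L^2$. Let $h$ tend to the constant $\Sigma^{-1/2}z$ through radial cutoffs. Since $\langle Z_a,\Sigma^{-1/2}z\rangle=\varepsilon_a$, we obtain the formula for $\mathbb E\langle x_F,z\rangle$. Finally, $\mathbb E\langle F,\varepsilon\rangle=\mathbb E\langle F,s\rangle$ gives the equality in (6). ∎

**Proof of Theorem 2.** Smooth compactly supported functions of $(G,y)$ are dense in $L^2$ of the law of $(G,y)$. Approximating $s$ by them in (6) gives $e^*_{n+2}\ge J_n$.

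Conversely, let $x$ be an equivariant rule using the first $n-1$ rows. We may assume $\mathbb E[x^\top\Sigma x]<\infty$. Put $\psi=\langle x,r_n\rangle$. Then
$$\operatorname{eff}(x)=\mathbb E[2\psi\varepsilon_n-\psi^2].\tag{8}$$
The variable $\psi$ is unchanged by $R\mapsto RO^\top$ when $Oz=z$. The pair $(G,y)$ determines $R$ up to such a map, so $\psi$ is a function of $(G,y)$. Hence (8) is at most $\mathbb E\big(\mathbb E[\varepsilon_n\mid G,y]\big)^2$. This equals $J_n$ because the rows are exchangeable. ∎

## 4. Proof of Theorem 1(a)

Let $P_I=\sum_{i\in I}u_iu_i^\top$. From now on,
$$F=\sum_I\frac{|I|-2}{Y_I}\,P_Iy .$$
This is the residual of the blockwise James–Stein estimator [DJ, Ca] in the eigenbasis of $G$.

**Lemma 8.** $F\in W^{1,1}_{\rm loc}$ and $\operatorname{div}F=n\,x^\circ$.

*Proof.* Let $g$ be the smallest of the gaps $\sqrt{\lambda_i}-\sqrt{\lambda_{i+1}}$ for $i\le\min(m,n-1)$. The map $F$ is smooth outside the set where $g=0$ or some $Y_I=0$. This set is semialgebraic, and a parameter count in the singular value decomposition shows that it has codimension at least two. Almost every line parallel to a coordinate axis therefore misses it. So it suffices to show that $F$ and its classical gradient are locally integrable.

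First-order perturbation theory gives
$$dP_I=\sum_{i\in I,\,j\notin I}\frac{u_i^\top(dG)u_j}{\lambda_i-\lambda_j}\,(u_iu_j^\top+u_ju_i^\top).\tag{9}$$
Since $|u_i^\top(dG)u_j|\le(\sqrt{\lambda_i}+\sqrt{\lambda_j})\|dX\|$, we get
$$\|\nabla F\|\le C_{n,p}\sum_IY_I^{-1}(1+|y|/g).$$
As $|I|\ge3$, both $Y_I^{-1}$ and $|F|$ are locally integrable in $y$, uniformly in $X$. The function $1/g$ is locally integrable in $X$. Indeed, in terms of the singular values $\sqrt{\lambda_i}$, the Jacobian of the singular value decomposition is proportional to
$$\prod_{i<j\le m}(\lambda_i-\lambda_j)\prod_{i\le m}\lambda_i^{|n-d|/2},$$
which contains each gap as a factor. Thus $F\in W^{1,1}_{\rm loc}$.

To compute the divergence, use $\langle\operatorname{div}F,v\rangle=\sum_au_a^\top dF[u_av^\top]$, where $dF[\cdot]$ is the directional derivative. For $v=z$ only $y$ varies, and the sum is $\sum_I(|I|-2)^2/Y_I$.

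For $v\perp z$ only $G$ varies, with $dG=u_a(Xv)^\top+(Xv)u_a^\top$. By (9) and $dY_I=y^\top(dP_I)y$,
$$\sum_au_a^\top(dP_I)y=\sum_{i\in I,\,j\notin I}\frac{\langle t_i+t_j,v\rangle}{\lambda_i-\lambda_j},\qquad\sum_a(u_a^\top P_Iy)\,dY_I=\sum_{i\in I,\,j\notin I}\frac{2y_i^2\langle t_j,v\rangle}{\lambda_i-\lambda_j}.$$
The quotient rule gives (2). ∎

Given $X$, the variable $Y_I$ is noncentral $\chi^2$ with $|I|$ degrees of freedom. It is stochastically larger than the central one, so
$$\mathbb E[Y_I^{-1}\mid X]\le\frac1{|I|-2},\qquad\mathbb P\big(Y_I<|I|/2\mid X\big)\le e^{-|I|/16}.\tag{10}$$
Hence $\mathbb E|F|^2=nH_n<\infty$. Stein's lemma in $y$ gives $\mathbb E\langle F,\varepsilon\rangle=nH_n$. Since $\hat x=x_F$, Proposition 7 proves Theorem 1(a). It also gives $\operatorname{eff}(\hat x)\le e^*_{n+2}$ and
$$J_n-H_n=\tfrac1n\mathbb E|F-s|^2.\tag{11}$$

## 5. Proof of Theorem 1(b)

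By Theorem 2 and (11), it remains to show that $\mathbb E|F-s|^2\le n\Delta$.

Fewer than $2k$ indices belong to no block. By Jensen's inequality they contribute at most $2k$. For a block $I$, put $e=P_Iy/\sqrt{Y_I}$ and write
$$P_Is=\langle s,e\rangle e+s_I^\perp .$$
The vector $P_IF$ is parallel to $e$. We treat the two components separately.

### 5.1 The parallel component

As a vector field in $y$, the vector $e$ has divergence $(|I|-1)/\sqrt{Y_I}$, and $\|\nabla e\|_F^2=(|I|-1)/Y_I$. Therefore
$$\langle s-F,e\rangle=\mathbb E\big[\langle\varepsilon,e\rangle-\operatorname{div}_ye\;\big|\;G,y\big]+Y_I^{-1/2}.$$
Apply Jensen's inequality, then (4) conditionally on $X$, and then (10). This gives
$$\mathbb E\langle s-F,e\rangle^2\le2\Big(1+\frac{|I|-1}{|I|-2}\Big)+\frac2{|I|-2}\le8 .\tag{12}$$

### 5.2 The orthogonal component

On the null block $P_I\varepsilon=P_Iy$, so $s_I^\perp=0$. In the rest of this section, $I$ ranges over the other blocks. The idea is that rotating singular vectors with nearly equal singular values is almost a symmetry of the model. This forces $P_Is$ to be almost parallel to $P_Iy$.

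Write $X=U\Lambda^{1/2}V^\top$ with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$. Give each singular pair $(u_i,v_i)$ an independent random sign. Conditionally on $\Lambda$, the frame $U$ is uniform and independent of $V$. The frame $V$ has density proportional to $e^{-\Phi(V)}$ with respect to the uniform measure, where
$$\Phi(V)=\tfrac12\sum_{i\le m}\lambda_i\,v_i^\top\Omega^{-1}v_i .$$

For $i\le m$ we have $y_i=f_i+\eta_i$, where $f_i=\sqrt{\lambda_i}\,v_i^\top\beta$ and $\eta_i=u_i^\top\varepsilon$. The vector $\eta$ is standard Gaussian and independent of $(\Lambda,V)$. The pair $(U,(\mathrm{Id}-UU^\top)\varepsilon)$ is independent of $(\Lambda,V,\eta)$. Hence, with $\mathcal F$ the $\sigma$-field generated by $\Lambda,y_1,\dots,y_m$,
$$s_i:=u_i^\top s=\mathbb E[\eta_i\mid\mathcal F].$$

Fix $i<j\le m$. Let $\mathcal D$ be the derivative at $\theta=0$ along the rotation
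$$(v_i,v_j)\mapsto(v_i\cos\theta+v_j\sin\theta,\ v_j\cos\theta-v_i\sin\theta).$$
This rotation preserves the uniform measure. So, for smooth $\varphi(V)$,
$$\mathbb E[\mathcal D\varphi\mid\Lambda]=\mathbb E[\varphi\,\xi_{ij}\mid\Lambda],\qquad\xi_{ij}:=\mathcal D\Phi=(\lambda_i-\lambda_j)\,v_i^\top\Omega^{-1}v_j .\tag{13}$$
We use (13) twice.

First take $\varphi=\xi_{ij}$. With $a_i=\mathbb E[v_i^\top\Omega^{-1}v_i\mid\Lambda]$, we get
$$\mathbb E[\xi_{ij}^2\mid\Lambda]=(\lambda_i-\lambda_j)(a_j-a_i).\tag{14}$$
In particular, $a_1\le a_2\le\dots\le a_m$.

Next put $\rho=\sqrt{\lambda_i/\lambda_j}$, so that $\mathcal Df_i=\rho f_j$ and $\mathcal Df_j=-\rho^{-1}f_i$. Take $\varphi=\chi(f+\eta)$ with $\chi$ smooth and compactly supported. By (13) and Stein's lemma in $\eta$,
$$\mathbb E[\chi\,\xi_{ij}\mid\Lambda]=\mathbb E\big[\chi\,(\rho f_j\eta_i-\rho^{-1}f_i\eta_j)\mid\Lambda\big].$$
Substitute $f_i=y_i-\eta_i$ and $f_j=y_j-\eta_j$. Since $\chi$ is arbitrary,
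$$\rho\,y_js_i-\rho^{-1}y_is_j=\mathbb E\big[\xi_{ij}+(\rho-\rho^{-1})\eta_i\eta_j\mid\mathcal F\big].\tag{15}$$

For a block $I=\{i_0,\dots,i_1\}$, put
$$\delta_I=\log(\lambda_{i_0}/\lambda_{i_1}),\qquad\tau_I=(\lambda_{i_0}-\lambda_{i_1})(a_{i_1}-a_{i_0}).$$

**Lemma 9.** $\mathbb E[\,|s_I^\perp|^2\mid\Lambda]\le C+Ck\min(1,\tau_I+\delta_I^2)$.

*Proof.* The left side is at most $k$, so assume $\delta_I\le1$. Then $|\rho^{\pm1}-1|\le\delta_I$ for $i<j$ in $I$. Lagrange's identity and (15) give
$$Y_I|s_I^\perp|^2=\sum_{i<j\text{ in }I}(y_js_i-y_is_j)^2\le C\sum_{i<j\text{ in }I}\mathbb E\big[\xi_{ij}^2+\delta_I^2\eta_i^2\eta_j^2\mid\mathcal F\big]+C\delta_I^2\,Y_I|P_Is|^2 .$$
Divide by $Y_I$. By (14) and monotonicity, $\mathbb E[\xi_{ij}^2\mid\Lambda]\le\tau_I$. So the event $\{Y_I\ge k/2\}$ contributes at most $Ck(\tau_I+\delta_I^2)$.

By Jensen's inequality, $\mathbb E[|P_Is|^4\mid\Lambda]\le3k^2$. By Cauchy–Schwarz and (10), the complementary event contributes at most $\sqrt3\,ke^{-k/32}\le C$. ∎

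### 5.3 Summing over blocks

Both $(\lambda_i)$ and $(a_i)$ are monotone, so the errors telescope. No information about local eigenvalue spacings is needed.

**Lemma 10.** Under $A(q,\kappa)$,
$$\mathbb E\sum_I\min(1,\tau_I+\delta_I^2)\le2q/k+C\sqrt n\,L .$$

*Proof.* Put $r=2q+1$. There are at most $m/k$ terms, so we may assume $r\le m$ and $n\ge10$. The terms do not change when $\Omega$ is rescaled, so take $\omega_d=1$. Then $a_i\le1$.

Diagonalize $\Omega$ and write $X=Z\Omega^{1/2}$. Let $g_j$ be the columns of the standard Gaussian matrix $Z$, and put $b_\pm=\mathbb E[\mu_\pm\mid\Lambda]$. Since $\lambda_iv_i^\top\Omega^{-1}v_i=|Z^\top u_i|^2$,
$$b_-\le\lambda_ia_i\le b_+\qquad(i\le m).\tag{16}$$

For $I=\{i_0,\dots,i_1\}$ set
$$\tilde\delta_I=\log\frac{\lambda_{i_0}+n}{\lambda_{i_1}+n}\le\delta_I,\qquad\alpha_I=\log\frac{a_{i_1}}{a_{i_0}} .$$
If $\delta_I\le1$, then $\lambda_{i_0}-\lambda_{i_1}\le2\tilde\delta_I(\lambda_{i_1}+n)$ and $a_{i_1}-a_{i_0}\le\alpha_Ia_{i_1}$. So $\tau_I\le2(b_++n)\tilde\delta_I\alpha_I$. Therefore, whatever the value of $\delta_I$,
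$$\min(1,\tau_I+\delta_I^2)\le\sqrt{b_++n}\,(\tilde\delta_I+\alpha_I)+\delta_I .$$

At most $2q/k+1$ blocks meet $\{1,\dots,2q\}$, and each contributes at most 1. For the others, put
$$D=\log\frac{\lambda_r}{\lambda_m},\qquad\tilde D=\log\frac{\lambda_r+n}{\lambda_m+n}\le D,\qquad D'=\log\frac{a_m}{a_r}.$$
By telescoping, Cauchy–Schwarz and $\mathbb Eb_+\le C(n+d)$, their expected contribution is at most
$$C\sqrt{n+d}\,\big(\|\tilde D\|_{L^2}+\|D'\|_{L^2}\big)+\mathbb ED .\tag{17}$$
Let $W=\sum_{j>q}\omega_jg_jg_j^\top$. The matrix $G-W$ is positive semidefinite of rank at most $q$, so $\lambda_r\le\|W\|$.

*Case $d\le4n$.* We have $\lambda_r\le\kappa\mu_+$ and $\lambda_m\ge\mu_-$. Thus $\tilde D\le\log\kappa+\mu_+/n$, which has $L^2$ norm at most $\log\kappa+C$ by (G1). By (G3), $\mathbb ED\le\log\kappa+C\log n$.

By Ky Fan's inequality, $a_1+\dots+a_r$ is at least the sum of the $r$ smallest eigenvalues of $\Omega^{-1}$. That sum is at least $(q+1)/\kappa$. Monotonicity gives $a_r\ge1/(2\kappa)$, so $D'\le\log(2\kappa)$. Hence (17) is at most $C\sqrt n\log(2\kappa)\le C\sqrt n\,L$.

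*Case $d>4n$.* Now $m=n$, $d-q\ge\max(2n+10,d/2)$, and $\lambda_n\ge\lambda_{\min}(W)$. Put $t=\kappa\sqrt{n/d}$. Since $\mathbb EW$ is a multiple of the identity,
$$e^D-1\le\frac{2\|W-\mathbb EW\|}{\lambda_{\min}(W)} .$$
We have $W\succeq\sum_{j>q}g_jg_j^\top$, so (G1) and (G2) bound the $L^2$ norm of the right side by $Ct$. The inequality $\log(1+tu)\le(1+u)\log(1+t)$, valid for $u\ge0$, then gives $\|D\|_{L^2}\le C\log(1+t)$.

By (16), $D'\le D+(b_+-b_-)/b_-$. By Jensen's inequality, (G1) and (G2),
$$\|b_+-b_-\|_{L^4}\le C\sqrt{nd},\qquad\|1/b_-\|_{L^4}\le C/d .$$
Hence (17) is at most $C\sqrt d\,\log(1+t)+C\sqrt n\le C\sqrt n\,L$. ∎

There are at most $n/k$ blocks in all. Combining (12) with Lemmas 9 and 10 gives
$$\mathbb E|F-s|^2\le2k+Cn/k+Cq+Ck\sqrt n\,L\le n\Delta .$$
This proves Theorem 1. ∎

## 6. Proof of Theorem 3

Let $d=\lfloor\gamma n\rfloor$ and $\sigma=1$. In this section we number the eigenvalues of $\Omega$ increasingly and take
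$$\Omega=\operatorname{diag}(\omega_j),\qquad\omega_j=e^{j/\sqrt n}\quad(1\le j\le d).$$
Draw $\theta\sim N(0,\mathrm{Id}_d/n)$ and put $\beta=\Omega^{-1/2}\theta$. Then $X=Z\Omega^{1/2}$ and $y=Z\theta+\varepsilon$, with $Z$ standard Gaussian.

The event $\mathcal E=\{|\theta|\le1\}$ has probability tending to one. On it, $|\beta|\le1$, and
$$\Sigma=(\mathrm{Id}+z\beta^\top)(\Omega\oplus1)(\mathrm{Id}+z\beta^\top)^\top$$
has condition number at most $16e^{d/\sqrt n}$, as required. We compare $\operatorname{eff}(x)$ with $J_n$ on average over $\theta\in\mathcal E$. We use the identity
$$\frac1{1+\mu}=\frac12-\frac{\mu-1}4+\frac{(\mu-1)^2}{4(1+\mu)} .\tag{18}$$

**Step 1: an upper bound for every rule.** Use $N=n+6$ rows. As in (8), the average of $\operatorname{eff}(x)$ given $\mathcal E$ is at most $\mathbb E[2\psi\varepsilon_N-\psi^2\mid\mathcal E]$. Here $\psi$ is the conditional mean of $\varepsilon_N$ given $(X,y)$ under the prior conditioned on $\mathcal E$.

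Since $\mathbb E[\psi^4\mid\mathcal E]\le3$, clipping $\psi$ to $[-t,t]$ changes this bound by at most $3/t^2$. After clipping, removing the conditioning changes it by at most $2(2t+t^2)\mathbb P(\mathcal E^c)$. Let $t\to\infty$ slowly. Under the unconditioned prior, $\mathbb E[\varepsilon\mid X,y]=(\mathrm{Id}+ZZ^\top/n)^{-1}y$. So the average efficiency is at most
$$\frac1N\mathbb E\operatorname{tr}(\mathrm{Id}+ZZ^\top/n)^{-1}+o(1)\le1-\frac\gamma2+\frac{\gamma^2}4+o(1).\tag{19}$$
For the inequality, apply (18) to the eigenvalues of $Z^\top Z/n$. Their mean is at least 1, and $\mathbb E\|Z^\top Z/n-\mathrm{Id}\|_F^2=(\gamma^2+o(1))n$.

**Step 2: a lower bound for $J_n$.** Now use $n$ rows, and let $g_j$ be the columns of $Z$. For $i,j\le d$ put
$$M_{ij}=\tfrac1n\mathbb E[(u_i^\top g_j)^2\mid\Lambda],\qquad\nu_i=\sum_jn\theta_j^2M_{ij}.$$
Changing the sign of a column of $Z$ does not change $G$. Hence $\mathbb E[y_i^2\mid\Lambda,\theta]=1+\nu_i$.

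For fixed $\theta$, consider the following function of $(G,y)$:
$$F'=\sum_{i\le d}\frac{y_i}{1+\nu_i}u_i+\sum_{i>d}y_iu_i .$$
It gives
$$nJ_n\ge\mathbb E\big[2\langle F',\varepsilon\rangle-|F'|^2\mid\theta\big]=n-d+\mathbb E\Big[\sum_{i\le d}\frac1{1+\nu_i}\;\Big|\;\theta\Big].$$
Average over $\theta$. Since $\mathbb E\sum_i\nu_i=d$, identity (18) and Cauchy–Schwarz give
$$n\,\mathbb E_\theta J_n\ge n-\frac d2+\frac1{8d}\Big(\mathbb E\sum_i|\nu_i-1|\Big)^2 .$$
The variables $n\theta_j^2$ are independent $\chi_1^2$. Conditioning on all but one shows that $\mathbb E[|\nu_i-1|\mid\Lambda]\ge c\max_jM_{ij}$. In Step 3 we prove that, for small $\gamma$ and large $n$,
$$\mathbb E\sum_{i\le d}\max_jM_{ij}\ge cd .\tag{20}$$
It follows that $\mathbb E_\theta J_n\ge1-\gamma/2+c\gamma-o(1)$. As $0\le J_n\le1$, the same holds given $\mathcal E$. Comparing with (19) and using $e^*_{n+2}\ge J_n$ proves the theorem for small $\gamma_0$.

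**Step 3: proof of (20).** Inequality (20) says that, at this eigenvalue spacing, individual columns of $Z$ can be partly recovered from $G$.

Draw $\lambda$ independently, with $\log\lambda$ uniform on $[\log(4n),\log(n\omega_d/4)]$. This interval has length at least $d/(2\sqrt n)$. Put
$$\zeta=\lambda(1+\mathrm i/\sqrt n),\qquad\pi(\mu)=\frac{(\operatorname{Im}\zeta)^2}{|\mu-\zeta|^2}=\frac1{1+n(\mu/\lambda-1)^2}.$$
Splitting according to whether $|\mu/\lambda-1|\le\frac12$ gives
$$\mathbb E_\lambda\,\pi(\mu)\le C/d\qquad(\mu>0).\tag{21}$$
Also $\pi(0)\le1/n$. So there is an absolute constant $K$ such that the event $\mathcal A=\{\sum_{i\le n}\pi(\lambda_i)\le K\}$ has probability at least $\frac12$.

Let $T=\operatorname{tr}(\zeta-G)^{-1}$. On $\mathcal A$ we have $\lambda|\operatorname{Im}T|\le K\sqrt n$. The zero eigenvalues contribute $(n-d)/(1+1/n)$ to $\lambda\operatorname{Re}T$. The others contribute at most $\sum_{i\le d}\sqrt{n\pi(\lambda_i)}\le n\sqrt{\gamma K}$ in absolute value. For small $\gamma$, therefore, $n/2\le\lambda\operatorname{Re}T\le2n$, and so $1/\operatorname{Re}T\in[\omega_1,\omega_d]$. Thus on $\mathcal A$ some $j$ satisfies
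$$\omega_j\le4\lambda/n,\qquad|1-\omega_jT|\le(2+4K)/\sqrt n .$$

Let $G_j=G-\omega_jg_jg_j^\top$ and $T_j=\operatorname{tr}(\zeta-G_j)^{-1}$. The rank-one resolvent bound gives $|T-T_j|\le1/\operatorname{Im}\zeta=\sqrt n/\lambda$. Define
$$\mathcal B_j=\Big\{\omega_j\le\frac{4\lambda}n,\ |1-\omega_jT_j|\le\frac{6+4K}{\sqrt n}\Big\},\qquad\mathcal B_j'=\Big\{|1-\omega_jT|\le\frac{10+4K}{\sqrt n}\Big\}.$$
Then $\mathcal A\subset\bigcup_j\mathcal B_j$ and $\mathcal B_j\subset\mathcal B'_j$. The event $\mathcal B_j$ is determined by $(\lambda,G_j)$, and $\mathcal B_j'$ is determined by $(\lambda,\Lambda)$. By the spacing of the $\omega_j$, at most $C$ of the events $\mathcal B'_j$ occur together.

Condition on $(\lambda,G_j)$ in $\mathcal B_j$. The variable $S_j=g_j^\top(G_j-\zeta)^{-1}g_j$ has mean $-T_j$ and variance $2|\operatorname{Im}T_j|/\operatorname{Im}\zeta$. So $\omega_jS_j$ has variance at most $C/n$. By Chebyshev's inequality, $|1+\omega_jS_j|\le C/\sqrt n$ with probability at least $\frac34$.

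Also with probability at least $\frac34$, the projection of $g_j$ on $\ker G_j$ has squared length at least $n/2$. In that case $\operatorname{Im}\zeta\cdot\operatorname{Im}S_j\ge\frac n2\pi(0)\ge\frac14$. When both events occur, the Sherman–Morrison formula gives
$$\sum_{i\le d}\pi(\lambda_i)(u_i^\top g_j)^2=\operatorname{Im}\zeta\cdot\operatorname{Im}\big[g_j^\top(G-\zeta)^{-1}g_j\big]=\frac{\operatorname{Im}\zeta\cdot\operatorname{Im}S_j}{|1+\omega_jS_j|^2}\ge cn .$$
Since $\sum_j\mathbb P(\mathcal B_j)\ge\frac12$, we conclude that
$$c\le\sum_j\mathbb E\Big[1_{\mathcal B'_j}\sum_{i\le d}\pi(\lambda_i)M_{ij}\Big]\le C\,\mathbb E\sum_{i\le d}\pi(\lambda_i)\max_jM_{ij}\le\frac Cd\,\mathbb E\sum_{i\le d}\max_jM_{ij},$$
using (21) in the last step. This is (20). ∎

## 7. Proofs of the corollaries

**Proof of Corollary 4.** By (2), $\langle\hat x,z\rangle>0$ almost surely. For every $x\ne0$,
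$$2\langle x,z\rangle-x^\top\Sigma x\le\frac{\langle x,z\rangle^2}{x^\top\Sigma x}.$$
So $\mathbb E[\sigma^2/\hat w^\top\Sigma\hat w]\ge\operatorname{eff}(\hat x)\ge e^*_{n-1}-\Delta$.

Given $w$, use $l$ further rows to form the equivariant rule $x=(l-4)w/\sum_a\langle w,r_a\rangle^2$. Conditionally on $w$, the denominator is $(w^\top\Sigma w)\chi_l^2$. The first two inverse moments of $\chi_l^2$ give
$$e^*_{n-1}\ge\operatorname{eff}(x)=\frac{l-4}{l-2}\,\mathbb E\frac{\sigma^2}{w^\top\Sigma w}.$$
The last expectation is at most 1, and the claim follows. ∎

**Proof of Corollary 5.** Here constants may depend on $\alpha$ and $q$. By Theorem 1(a) we may assume that $n$ is large. We have $\sigma^2\ge\alpha$ and $w_0^\top\Sigma w_0=w_0^\top\Gamma w_0\le\alpha^{-2}$. If $\Gamma$ is scalar, then $\sigma^{-2}\le(w_0^\top\Sigma w_0)^{-1}+(\alpha p)^{-1}$. These facts give the last two assertions.

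Let $\Pi=\mathrm{Id}-zz^\top$, and let the columns of $E$ be an orthonormal basis of the column space of $\Pi B$. Since
$$B^\top\Pi B\succeq|z-z_B|^2B^\top B\succeq\alpha^2p\,\mathrm{Id},$$
the rows of the $n\times q$ matrix $X_1=RE$ have covariance at least $\alpha^2p\,\mathrm{Id}$. By (G2), its least singular value $s_{\min}$ satisfies $\|1/s_{\min}\|_{L^4}\le C/\sqrt{np}$.

Write $G=X_1X_1^\top+W$ with $W=R(\Pi-EE^\top)R^\top$. As $(\Pi-EE^\top)B=0$, (G1) shows that $\|W-\mathbb EW\|$ has $L^4$ norm at most $C\sqrt{np}$.

Let $P=\sum_{i>q}u_iu_i^\top$. The matrix $\mathbb EW$ is scalar, so Weyl's inequality gives $\|P(G-\mathbb EW)\|\le\|W-\mathbb EW\|$. Hence
$$\|PX_1\|\le\frac{\|PX_1X_1^\top\|}{s_{\min}}\le\frac{2\|W-\mathbb EW\|}{s_{\min}},\qquad\text{so}\qquad\mathbb E\|PX_1\|^2\le C .$$
The vector $b=z-w_0=\Pi z_B/|z-z_B|^2$ has length at most $1/\alpha$ and lies in the column space of $E$. Thus $y=Rw_0+X_1E^\top b$, and
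$$(\mathbb E|Py|^2)^{1/2}\le(n\,w_0^\top\Sigma w_0)^{1/2}+C .$$
The blocks inside $\{q+1,\dots,n\}$ have $\sum_I(|I|-2)\ge(n-q-2k)(1-2/k)$. By Cauchy–Schwarz and Jensen's inequality,
$$H_n\ge\frac{\sigma^2(n-q-2k)^2(1-2/k)^2}{n\,\mathbb E|Py|^2}\ge\frac{\sigma^2}{w_0^\top\Sigma w_0}-Cn^{-1/4}.$$
Theorem 1(a) completes the proof. ∎

## 8. Limitations

The proofs use Gaussian data, whereas [GS] and [LGH] allow other distributions. Inequality constraints are not treated, and the benchmark does not cover methods that exploit a preferred basis, such as sparsity. We do not claim that the rate $n^{-1/4}$ is optimal, or that the spectral condition is sharp when $p\gg n$. Monte Carlo averages converge to (3), but we give no bound on the number of draws needed. Corollary 5 concerns our rule and does not settle the convergence rate of the particular estimator in [GS].
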